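\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Gen{{\mathcal L}}
\def\A{{\mathcal A}}
\def\Z{{\mathbf Z}}
\def\sgn{{\rm sgn}}
\def\poly{{\rm poly}}
\def\re{{\rm Re}\,}

\title[Hardness of exact formulae]{Hardness of exact formulae for the simple exclusion process on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the exact solution of the totally asymmetric simple exclusion process from arbitrary
initial data has no efficiently computable extension to particles that jump in both directions,
unless ${\rm FP}=\#{\rm P}$. For every fixed rational jump probability $p\in(0,1)$, the transition kernel and
the law of the rightmost particle are \#P-hard to evaluate. If $p\ne1/2$, then so is the expectation of every
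nonconstant local function, including the occupation of a single site. Among products of a local function
and an exponential of the current, the only exceptions are those solved by Sch\"utz's duality.

\vspace{5mm}

\noindent {\sc R\'esum\'e.} Pour le processus d'exclusion simple de param\`etre rationnel $p\in(0,1)$, issu d'une
configuration finie arbitraire, nous montrons que le calcul du noyau de transition est \#P-difficile.
Si $p\ne1/2$, il en va de m\^eme pour l'esp\'erance de toute fonction locale non constante.
\end{abstract}

\keywords{Asymmetric simple exclusion process, Bethe ansatz, counting complexity, duality, intertwining,
Markov transition kernel, perfect matching.}
\subjclass[2020]{Primary: 60K35, 68Q17; Secondary: 82C23, 05E05.}

\maketitle

\section{Introduction}
The totally asymmetric simple exclusion process (TASEP) can be solved from every initial configuration.
Its transition kernel is the determinant of Sch\"utz~\cite{schutz}. Dieker and Warren~\cite{dw} traced
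determinants of this kind to an intertwining with non-colliding walks, and obtained them for four
particle systems in discrete time. Sch\"utz's formula is also the starting point of the Fredholm determinants
from which Matetski, Quastel and Remenik~\cite{mqr} constructed the KPZ fixed point.

Less is known for the asymmetric simple exclusion process (ASEP), in which particles jump both ways.
Tracy and Widom~\cite{tw} asked how far the results for TASEP extend to ASEP, and wrote its
$n$-particle kernel as a sum of $n!$ integrals of dimension $n$. For the step initial condition they
reduced the law of a particle to a single integral of a Fredholm determinant~\cite{twfredholm}.
It is natural to look for an equally effective formula for general initial data.

In this paper we prove that there is none, unless all counting problems in \#P can be solved in polynomial
time. This holds for each fixed rational pair of positive jump rates. If the rates are unequal, it holds even for the
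probability that {\em one given site is occupied}. We obtain a complete {\em dichotomy} for a class of observables
containing all local functions and the generating function of the current: either
Sch\"utz's duality~\cite{schutzdual} reduces the observable to a bounded number of particles, or its expectation is \#P-hard.

Hardness is known for some related models. Cai, Fu and Shao~\cite{cfs} classify the
six-vertex model on planar graphs, with the graph as the input. Aaronson {\em et al.}~\cite{abkm} give evidence
that integrable scattering of distinguishable particles is hard to simulate when intermediate measurements
are allowed. In our problem the lattice and the dynamics are fixed and homogeneous, so an instance must
be written into the starting positions. In this respect the closest results that we know concern monomial symmetric
polynomials~\cite{bcdj,cls} and matrices with prescribed unary margins~\cite{liumeng}; their methods
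differ from ours. As in \cite{dw}, our first step is to invert an intertwining kernel.
We then continue the Tracy-Widom integrals to large {\em negative} times, where their leading term is
a polynomial in the starting positions that counts perfect matchings.

The plan of the paper is as follows. Section~\ref{sec:main} states the results.
Section~\ref{sec:inter} inverts the intertwining and settles the tractable cases, and
Section~\ref{sec:bethe} prepares the integrals needed for the others.
We extract the polynomial in Section~\ref{sec:negative}, and we prove in Section~\ref{sec:match} that it is hard to evaluate.

\section{Exclusion on the line; main results}
\label{sec:main}
A configuration is a finite subset $x$ of $\Z$, which we also write as $x_1<\ldots<x_n$.
Fix a rational $p\in[0,1]$ and put $q=1-p$. Each particle jumps one step to the right at rate $p$ and one step to the left at rate $q$,
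and jumps onto occupied sites are suppressed. We write $X(t)$ for the configuration at time $t$,
$\Gen$ for the generator, and $Q_t=e^{t\Gen}$ for the transition kernel, so that
$Q_t\varphi(x)={\mathbf E}_x\varphi(X(t))$.

Fix an integer $w\ge0$, a rational-valued function $\Phi$ on the subsets of $I=\{0,\ldots,w-1\}$, and a rational
number $\omega$. Our observables are the functions
\begin{equation}
\label{eq:phi}
\varphi(x)=\Phi(x\cap I)\,\omega^{R(x)},\qquad R(x)=|x\cap[w,\infty)|,
\end{equation}
with $0^0=1$. Up to translation, the choice $\omega=1$ gives all rational-valued local functions. The choice $w=0$, $\Phi=1$ gives the generating function
of $R(X(t))$, which differs from the integrated current through a bond by its initial value.

For $0<p<1$, put $\tau=q/p$ and define a kernel on configurations by
\[
D(x,A)={\mathbf 1}(A\subset x)\,\tau^{|\{(a,b)\,:\,a\in A,\ b\in x\setminus A,\ a<b\}|}.
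\]
It is unitriangular with respect to inclusion, so there is a unique expansion
$\Phi=\sum_{A\subset I}\gamma_AD(\cdot,A)$. We set
\[
\A=\bigl\{A\subset I:\ \gamma_A\ne0\text{ and }\omega\ne\tau^j\text{ for all integers }j\ge|A|\bigr\}.
\]

To {\em evaluate} $Q_t\varphi$ means to take as input a configuration $x$, a rational time $t\ge0$ and an integer $d$,
and to return a rational number within $2^{-d}$ of $Q_t\varphi(x)$. To evaluate the kernel means the same for
$Q_t(x,y)$, with $y$ as a further input. The positions, $d$, and the numerator and denominator of $t$ are all written in {\em unary}, while $p$ and $\varphi$ are
fixed. A problem is \#P-hard if every function in Valiant's class \#P~\cite{valiant} can be computed in polynomial time from an
oracle for it. A polynomial-time algorithm for such a problem would give ${\rm FP}=\#{\rm P}$, and hence ${\rm P}={\rm NP}$.

\begin{theorem}
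\label{thm:main}
Let $p\in[0,1]$ be rational and let $\varphi$ be given by \eqref{eq:phi}.

\medskip
{\bf CASE A: Jumps in one direction.} If $p\in\{0,1\}$, then $Q_t\varphi$ and the kernel can be evaluated in polynomial time.

\medskip
{\bf CASE B: Observables solved by duality.} If $0<p<1$ and $\A$ is empty, then $Q_t\varphi$ can be evaluated in polynomial time.

\medskip
{\bf CASE C: All other observables.} If $0<p<1$ and $\A$ is not empty, then evaluating $Q_t\varphi$ is \#P-hard.

\medskip
{\bf CASE D: The transition kernel.} If $0<p<1$, then evaluating the kernel is \#P-hard.
\end{theorem}

Cases A and B follow readily from the work of Sch\"utz~\cite{schutz,schutzdual}; the new assertions are C and D.
If $\omega=1$ and $\tau\ne1$, then $\A$ consists of all nonempty $A$ with $\gamma_A\neq0$, and it is empty only for constant $\Phi$.
If $w=0$, $\Phi=1$ and $\omega=0$, then $\varphi$ indicates that the rightmost particle is to the left of the origin.
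We thus obtain the following corollary.

\begin{corollary}
The complexity of evaluation is as in the table below, where `easy' means polynomial time.
Moreover, for $0<p<1$ the generating function ${\mathbf E}_x\,\omega^{R(X(t))}$ is easy if $\omega\in\{1,\tau,\tau^2,\ldots\}$,
and \#P-hard at every other rational $\omega$.
\end{corollary}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Quantity} & $p\in\{0,1\}$ & $p=1/2$ & other $p$\\
\hline
\hline
Probability that a site is occupied & easy & easy & \#P-hard\\
\hline
Mean of any nonconstant local function & easy & easy & \#P-hard\\
\hline
Distribution function of the rightmost particle & easy & \#P-hard & \#P-hard\\
\hline
Transition kernel & easy & \#P-hard & \#P-hard\\
\hline
\end{tabular}
\end{center}

\medskip
Assuming ${\rm FP}\ne\#{\rm P}$, the theorem excludes every formula for a hard quantity that yields $d$ digits in polynomial time.
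Examples are determinants and Pfaffians of polynomial size with efficiently computable entries, and Fredholm determinants that can be efficiently
approximated by these to within $2^{-d}$. The theorem concerns high accuracy and worst-case initial data. It does not restrict simulation,
formulae for special initial data, formulae involving exponentially many terms or high-dimensional averages, or limit theorems such as those in \cite{ach}.

The next four sections prove Theorem~\ref{thm:main}. Throughout, constants and the polynomials denoted by $\poly$ may depend on $p$ and $\varphi$ only.

\section{The intertwining and its inverse}
\label{sec:inter}
We assume $0<p<1$ until the end of the paper, except in the treatment of case A below. On bounded functions of $n$ particles
the generator has norm at most $2n$. Therefore $Q_t$ is defined for negative $t$ as well, and it is an entire function of $t$.

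The following is the duality of Sch\"utz~\cite{schutzdual}, written as an intertwining. We include the proof to fix conventions.

\begin{proposition}
We have $Q_tD=DQ_t$.
\end{proposition}
\begin{proof}
It suffices to show that $\Gen_zD(x,A)=D\Gen_z(x,A)$, where $\Gen_z$ generates the jumps across the bond $\{z,z+1\}$.
Both sides vanish if $A$ has zero or two particles on this bond, or if $x$ has none.
If $x$ and $A$ each have one, then the $2\times2$ block of $D$ obtained by varying these two particles is a multiple of the identity,
and so it commutes with $\Gen_z$. Finally, suppose that $x$ has two and $A$ has one. Let $A'$ and $A''$ be the versions of $A$ with this particle at
$z$ and at $z+1$. The left-hand side is zero. The right-hand side is $\pm[qD(x,A'')-pD(x,A')]$, which is zero since $D(x,A')=\tau D(x,A'')$.
\end{proof}

We next apply the inverse of $D$ to $\varphi$.

\begin{proposition}
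\label{prop:g}
We have $\varphi=Dg$, where
\begin{equation}
\label{eq:g}
g(y)={\mathbf 1}(y\subset[0,\infty))\;\gamma_{y\cap I}\prod_{j=|y\cap I|}^{|y|-1}(\omega-\tau^j).
\end{equation}
\end{proposition}
\begin{proof}
Fix $x$ and $A\subset I$, and write $R=R(x)$. The sum of $D(x,A\cup B)$ over the $m$-element subsets $B$ of $[w,\infty)$ equals
$D(x\cap I,A)\,\tau^{|A|(R-m)}\binom Rm_\tau$, where the last factor is a Gaussian binomial coefficient.
The classical identity $u^R=\sum_m\binom Rm_\tau\prod_{j=0}^{m-1}(u-\tau^j)$, taken at $u=\omega\tau^{-|A|}$, gives
\[
\sum_{m=0}^R\tau^{|A|(R-m)}\binom Rm_\tau\prod_{j=|A|}^{|A|+m-1}(\omega-\tau^j)=\omega^R.
\]
Multiply by $\gamma_AD(x\cap I,A)$ and sum over $A$.
\end{proof}

The two propositions together yield
\begin{equation}
\label{eq:expand}
Q_t\varphi(x)=\sum_{S\subset x}D(x,S)\,Q_tg(S).
\end{equation}
We can now dispose of the tractable cases.

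\medskip
{\bf CASE A: Jumps in one direction.}
Let $p=1$. Sch\"utz's formula~\cite{schutz} reads $Q_t(x,y)=\det\{F_{i-j}(y_i-x_j)\}$, where
$F_k(m)$ is the coefficient of $\xi^{-m}$ in the Laurent expansion of $(1-\xi)^{-k}e^{t(1/\xi-1)}$ on $0<|\xi|<1$.
These entries are factorially convergent series, so the determinant can be evaluated in polynomial time.
Since $\sum_{m'\ge m}F_k(m')=F_{k+1}(m)$, summing successively over the first, second, \ldots, last position gives
\[
{\mathbf P}_x\bigl(X_i(t)\ge y_i\text{ for all }i\bigr)=\det\{F_{i-j+1}(y_i-x_j)\},\qquad y_1<\ldots<y_n.
\]
Any event that imposes lower bounds on some of the particles reduces to this form. Indeed, the particles to the left of the first
constrained one can be deleted, and the bounds implied by the ordering can be added.
The event that $X(t)\cap I$ and $R(X(t))$ take given values is a signed combination of at most $2^{w+1}$ such events, and
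there are at most $2^w(n+1)$ pairs of values. Reflection gives the same conclusions for $p=0$.

\medskip
{\bf CASE B: Observables solved by duality.}
If $\A$ is empty, then by \eqref{eq:g} there is a constant $m$ such that $g$ vanishes on configurations with more than $m$ particles.
At most $(n+1)^m$ terms of \eqref{eq:expand} remain. Each is found from polynomially many terms of the series $\sum_jt^j\Gen^jg(S)/j!$,
and the first $j$ terms involve at most $(2j+1)^m$ configurations.

\section{Bethe integrals}
\label{sec:bethe}
From now on we consider cases C and D. In case D we let $g$ be the indicator of one configuration $y\subset[0,\infty)$ with $n$ particles.
Then $\varphi=Dg$ agrees with $g$ on $n$-particle configurations, so \eqref{eq:expand} holds with $Q_t\varphi(x)=Q_t(x,y)$.

Write $\Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i)$, and put
\[
f(\xi,\xi')=p+q\xi\xi'-\xi,\qquad \varepsilon(\xi)=p/\xi+q\xi-1.
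\]
For a configuration $y$ with $m$ particles, let
\[
\Psi_y(\xi)=\sum_{\sigma\in{\mathcal S}_m}\sgn(\sigma)\prod_{i<j}f(\xi_{\sigma(i)},\xi_{\sigma(j)})\prod_{i}\xi_{\sigma(i)}^{y_i}.
\]
We use two results of Tracy and Widom. The first \cite[Thm.~2.1]{tw} states that
\begin{equation}
\label{eq:tw}
Q_t(x,y)=\oint\!\cdots\!\oint\frac{\Psi_y(\xi)}{\prod_{i<j}f(\xi_i,\xi_j)}\prod_{i=1}^m\xi_i^{-x_i}e^{t\varepsilon(\xi_i)}\frac{d\xi_i}{2\pi{\rm i}\,\xi_i},
\end{equation}
where the contours are sufficiently small circles around zero. Both sides are entire in $t$, so this holds for negative $t$ too.
The second is their identity \cite[(1.6)]{tw}. After summing geometric series, it says that for $|\xi_i|<1$,
\begin{equation}
\label{eq:twsum}
\sum_{w\le y_1<\ldots<y_m}\Psi_y(\xi)=p^{m(m-1)/2}\,\Delta(\xi)\prod_{i=1}^m\frac{\xi_i^w}{1-\xi_i}.
\end{equation}

For $|x|=m$, we obtain $Q_tg(x)$ on replacing $\Psi_y$ in \eqref{eq:tw} by the antisymmetric function
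\[
G_m(\xi)=\sum_{|y|=m}g(y)\Psi_y(\xi).
\]
In case C, fix $y\cap I=A$ and $\sigma(1),\ldots,\sigma(|A|)$, and apply \eqref{eq:twsum} to the remaining variables. This shows that
\begin{equation}
\label{eq:P}
P_m(\xi)=G_m(\xi)\prod_i(1-\xi_i)
\end{equation}
is a polynomial of degree less than $m+w$ in each variable. It also shows that its coefficients are rational, and that their absolute values and
common denominator are at most $2^{\poly(m)}$.

In the next section $N$ of the variables concentrate at one point of the negative axis. To choose this point, put
\[
\lambda(r)=p/r-qr,\qquad \mu(r)=\lambda(r)\log r+1+p/r+qr.
\]
The function $\lambda$ is strictly decreasing and vanishes at $r=\sqrt{p/q}$, where $\mu>1$. We can therefore fix rationals $0<\rho_*<\rho$ such that
\begin{equation}
\label{eq:interval}
\lambda(r)\ge0\quad\text{and}\quad\mu(r)\ge1\qquad\text{for }\rho_*\le r\le\rho.
\end{equation}

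The function $G_N/\Delta$ might vanish at $(-\rho,\ldots,-\rho)$, so we allow a bounded number of additional variables at other points.
A {\em probe} of size $N$ consists of a function $g$ as above, an integer $n=N+k$ with $k\ge0$, and rational radii
\[
\rho_*\le r_1<\ldots<r_k<r_{k+1}=\ldots=r_n=\rho.
\]
Its {\em weight} $K$ is the value of $G_n(\xi)/\Delta(\xi_{k+1},\ldots,\xi_n)$ at $\xi=(-r_1,\ldots,-r_n)$.

We write $L=N(N-1)/2$ and $c_N=1/\prod_{j<N}j!$. The lowest-order term in $u$ of $\det\{e^{b_iu_j}\}$ is $c_N\Delta(b)\Delta(u)$.
Let $H$ be a power series in $N$ variables, and apply $H(\partial)$, where $\partial_i=\partial/\partial b_i$. With $u_\sigma=(u_{\sigma(1)},\ldots,u_{\sigma(N)})$, this gives
\begin{equation}
\label{eq:lowest}
\sum_{\sigma\in{\mathcal S}_N}\sgn(\sigma)H(u_\sigma)e^{b\cdot u_\sigma}=c_N\,[H(\partial)\Delta](b)\,\Delta(u)+\text{terms of degree}>L.
\end{equation}

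\begin{proposition}
\label{prop:probe}
In cases C and D, for all large $N$ one can list in time $\poly(N)$ a set of probes of size $N$, at least one of which has $|K|\ge2^{-\poly(N)}$.
In these probes $k$ is bounded and the radii have denominators at most $\poly(N)$. In case D, the positions in $y$ are at most $\poly(N)$.
\end{proposition}
\begin{proof}
Consider case C. For large $n$, an $n$-particle configuration $y$ has $g(y)\ne0$ exactly when $y\subset[0,\infty)$ and $y\cap I\in\A$.
The lexicographically smallest such $y$ has the form $A\cup\{w,w+1,\ldots\}$, where $A=\{a_1<\ldots<a_k\}\in\A$ does not depend on $n$.
We use this $k$, and write $\xi'=(\xi_{k+1},\ldots,\xi_n)$. By minimality, every $y$ in the support of $g$ that begins with $a_1,\ldots,a_k$ satisfies $y\cap I=A$.

Regard $\Psi_y$ as a polynomial in $\xi_1,\ldots,\xi_k$. Since $f(0,\cdot)=p$, its lexicographically lowest term is
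$\xi_1^{y_1}\cdots\xi_k^{y_k}\Psi_{(y_{k+1},\ldots,y_n)}(\xi')$ times a power of $p$ that does not depend on $y$.
By \eqref{eq:twsum}, the lowest term of the polynomial $P_n(\xi)/\Delta(\xi')$ is therefore a nonzero multiple of
$\xi_1^{a_1}\cdots\xi_k^{a_k}\prod_{i>k}\xi_i^w$. On setting $\xi'=(-\rho,\ldots,-\rho)$ we obtain a nonzero antisymmetric polynomial
in $\xi_1,\ldots,\xi_k$, of degree less than $n+w$ in each variable. It is nonzero at some point $(-r_1,\ldots,-r_k)$ with $r_1<\ldots<r_k$ in the grid
\[
\bigl\{\rho_*+(\rho-\rho_*)j/(n+w):\ 0\le j<n+w\bigr\}.
\]
We list all increasing $k$-tuples from this grid.

In case D we take $k=0$ and list the indicators of $y=(z,2z,\ldots,Nz)$ for $z=1,\ldots,L+1$.
Substitute $\xi_i=-\rho e^{u_i}$ in $G_N=\Psi_y$, and use \eqref{eq:lowest} with $H=\prod_{i<j}f(\xi_i,\xi_j)$.
We find that $K$ is a nonzero multiple of $[H(\partial)\Delta](y)$. As $H(0)>0$, the latter is a polynomial in $z$ of degree exactly $L$.
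It is thus nonzero for one of the listed values.

In both cases $K$ is rational with denominator at most $2^{\poly(N)}$, which gives the lower bound.
\end{proof}

\section{Large negative times}
\label{sec:negative}
In this section we show that an oracle for case C or case D allows us to compute the polynomial
\begin{equation}
\label{eq:Z}
Z_N(b)=\prod_{1\le i<j\le N}h(\partial_i,\partial_j)\,\Delta(b),\qquad\text{where}\quad
h(u,u')=\frac{f(-\rho,-\rho)}{f(-\rho e^{-u},-\rho e^{-u'})}.
\end{equation}
Here $h$ is expanded as a power series, with constant term one, and only finitely many terms act nontrivially on $\Delta$.
An expression of similar shape appears in Fischer's operator formula for monotone triangles~\cite{fischer}.

The oracle accepts only nonnegative times, so we begin by extrapolating.

\begin{proposition}
\label{prop:extrapolate}
For an integer $T\ge1$, one can compute $Q_{-T}\varphi(x)$ to within $2^{-d}$ from oracle calls at times in $[0,1]$.
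The time required is polynomial in $T$, $d$ and the unary size of $x$ (and of $y$ in case D).
\end{proposition}
\begin{proof}
Let $|x|=n$, and let $\|\varphi\|=2^{O(n)}$ be the supremum of $|\varphi|$ over $n$-particle configurations.
For $J\ge4nT$ and $|t|\le T$, the function $Q_t\varphi(x)$ differs from its Taylor polynomial of degree $J$ by at most
$2\|\varphi\|(2nT)^{J+1}/(J+1)!$. The Lagrange polynomials for the nodes $l/J$, $0\le l\le J$, have absolute values at $-T$ summing to at most
\[
\sum_{l=0}^J\frac{(J(T+1))^J}{l!\,(J-l)!}\le(2e(T+1))^J\le(11T)^J.
\]
Call the oracle at these nodes with accuracy $(22T)^{-J}$, and evaluate the interpolating polynomial at $-T$.
If $J\ge120nT^2$, then the total error is at most $(1+2\|\varphi\|)2^{-J}$.
\end{proof}

Now take a probe from Proposition~\ref{prop:probe} and integers $0\le b_1<\ldots<b_N$.
Choose a positive integer $T_*\le\poly(N)$ such that every $T_*\lambda(r_i)$ is an even integer.
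For a positive multiple $T$ of $T_*$, define a configuration $x^T$ by
\[
x^T_i=-\lambda(r_i)T\quad(1\le i\le k),\qquad x^T_{k+j}=b_j-\lambda(\rho)T\quad(1\le j\le N).
\]
These positions are strictly increasing because $\lambda$ is strictly decreasing. Put
\[
W(T)=(2\pi T)^{n/2}\,e^{-T\sum_i\mu(r_i)}\,Q_{-T}\varphi(x^T).
\]
The letter $M$ denotes a bound of the form $2^{\poly(N+b_N)}$, which may change from line to line but never depends on $T$ or $J$.

\begin{proposition}
\label{prop:laplace}
There are constants $c,C>0$ and numbers $a_0,a_1,\ldots$ such that, for all $J\ge1$ and all positive multiples $T$ of $T_*$,
\begin{equation}
\label{eq:asymp}
\Bigl|W(T)-\sum_{j<J}a_jT^{-j}\Bigr|\le M\bigl[(CJ/T)^J+e^{-cT}\bigr].
\end{equation}
Moreover $a_L=\Lambda\,(-\rho)^{-\sum_jb_j}Z_N(b)$, where $\Lambda$ does not depend on $b$ and $|\Lambda|\ge2^{-\poly(N)}|K|$.
\end{proposition}
\begin{proof}
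We first move the contours. If $f(\xi,\xi')=0$ and $\re\xi'\le0$, then $\xi=p/(1-q\xi')$ has positive real part.
By compactness, there is a $\delta\in(0,\min(\rho_*,1/2))$ such that $f$ is bounded away from zero on $\Omega\times\Omega$, where
\[
\Omega=\{\xi:\ |\xi|\le2\rho,\ \re\xi\le\delta\}.
\]
Write each term of \eqref{eq:expand}, with $t=-T$ and $x=x^T$, as an integral using \eqref{eq:tw}.
By \eqref{eq:P}, the only singularity of the integrand in $\Omega$ is at zero, in each variable.
We may therefore integrate the variable belonging to particle $i$ over the boundary of $\{|\xi|\le r_i,\ \re\xi\le\delta\}$.
This contour consists of an arc and a chord.

With $r=r_i$, the only factor involving both $T$ and this variable is $\xi^{\lambda(r)T}e^{-T\varepsilon(\xi)}$.
At $\xi=-re^{-{\rm i}\theta}$ it equals $e^{T\mu(r)-T\psi_r(\theta)}$, where
\[
\psi_r(\theta)=(p/r)(1+{\rm i}\theta-e^{{\rm i}\theta})+qr(1-{\rm i}\theta-e^{-{\rm i}\theta}).
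\]
On the arc we have $\re\psi_r(\theta)=(p/r+qr)(1-\cos\theta)$.
On the chord we have $|\xi|\le r$ and $\re\varepsilon(\xi)\ge-1$. Since $\lambda(r)\ge0$, the modulus of the factor there is at most $e^{T(\mu(r)-p/r-qr)}$.
The product of all other factors, including $D(x,S)$, is at most $M$ on the contours.
By \eqref{eq:interval}, omitting a particle loses a factor $e^{T\mu(r_i)}\ge e^T$. The terms with $S\ne x^T$ therefore contribute at most $MT^{n/2}e^{-T}$ to $W(T)$ in total.

We turn to the term $S=x^T$. Near zero there is an analytic change of variable $\theta=\vartheta_r(s)$ such that
$\psi_r(\vartheta_r(s))=s^2/2$ and $\vartheta_r'(0)=(p/r+qr)^{-1/2}$.
Choose $s_0>0$ small, uniformly in $r\in[\rho_*,\rho]$, so that $\vartheta_r$ is analytic for $|s|\le2s_0$ and the corresponding points $\xi$ lie in $\Omega$.
Replace the middle of the arc by the curve $\vartheta_r([-s_0,s_0])$, with its ends joined to the real $\theta$-axis by vertical segments.
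These segments lie within $O(s_0^2)$ of $\pm\vartheta_r'(0)s_0$. Hence, for small $s_0$, the modulus of our factor is at most $e^{T(\mu(r)-c)}$ off the new curve, for a constant $c>0$.
After decreasing $c$ we may absorb $T^{n/2}$ into $M$, and we obtain
\begin{equation}
\label{eq:gauss}
\Bigl|W(T)-(T/2\pi)^{n/2}\int_{[-s_0,s_0]^n}e^{-T|s|^2/2}\,\Theta(s)\,ds\Bigr|\le Me^{-cT}.
\end{equation}
Here, with $\xi_i=-r_i\exp(-{\rm i}\vartheta_{r_i}(s_i))$,
\[
\Theta(s)=\frac{G_n(\xi)}{\prod_{i<j}f(\xi_i,\xi_j)}\prod_{j=1}^N\xi_{k+j}^{-b_j}\prod_{i=1}^n\vartheta'_{r_i}(s_i).
\]

The function $\Theta$ is analytic and bounded by $M$ on the polydisc $\|s\|_\infty\le2s_0$. By Cauchy's estimate, its homogeneous part $\Theta_j$ of degree $j$
satisfies $|\Theta_j(s)|\le M(\|s\|_\infty/2s_0)^j$ for all $s$. Considering the inside and the outside of the cube separately, we find that for all $s\in{\mathbf R}^n$,
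\[
\Bigl|\Theta(s){\mathbf 1}(\|s\|_\infty\le s_0)-\sum_{j<2J}\Theta_j(s)\Bigr|\le2M(\|s\|_\infty/s_0)^{2J}.
\]
Let $\zeta$ be a standard Gaussian vector in ${\mathbf R}^n$. The odd parts $\Theta_{2j+1}(\zeta)$ have mean zero, and ${\mathbf E}\|\zeta\|_\infty^{2J}\le n(2J)^J$.
Thus \eqref{eq:gauss} gives \eqref{eq:asymp} with $a_j={\mathbf E}\,\Theta_{2j}(\zeta)$.

It remains to identify $a_L$. Put $u_j={\rm i}\vartheta_\rho(s_{k+j})$, so that $\xi_{k+j}=-\rho e^{-u_j}$. Then
\[
\Theta(s)=\Sigma(s)\,(-\rho)^{-\sum_jb_j}\,\Delta(u)\,e^{b\cdot u}\prod_{i<j}h(u_i,u_j),
\]
where $\Sigma$ is analytic near zero, independent of $b$, and symmetric in $s_{k+1},\ldots,s_n$. Its value at zero is
\[
\Sigma(0)=K\rho^L\prod_i\vartheta'_{r_i}(0)\Big/\prod_{i<j}f(-r_i,-r_j).
\]
Averaging $\Theta$ over permutations of the last $N$ variables does not change the $a_j$.
By \eqref{eq:lowest}, the part of degree $2L$ of this average is
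\[
\Sigma(0)\,(-\rho)^{-\sum_jb_j}\,\frac{c_N}{N!}\,Z_N(b)\,\bigl({\rm i}\vartheta'_\rho(0)\bigr)^{2L}\Delta(s_{k+1},\ldots,s_n)^2.
\]
Since ${\mathbf E}\,\Delta(\zeta_{k+1},\ldots,\zeta_n)^2=N!/c_N$, the assertion follows with $\Lambda=(-1)^L\vartheta'_\rho(0)^{2L}\Sigma(0)$.
\end{proof}

The bound \eqref{eq:asymp} is uniform in the order $J$. This allows us to use Richardson's extrapolation method, and so to
find exponentially accurate values of $a_L$ from times of polynomial size.

\begin{corollary}
\label{cor:Z}
Given an oracle for case C or case D, one can compute $Z_N(b)$ exactly, for all integers $0\le b_1<\ldots<b_N$, in time $\poly(N+b_N)$.
\end{corollary}
\begin{proof}
We may assume that $N$ is large. Fix a listed probe. Let $J>L$ and $T_0=T_*J^4$, and let $E$ be the right-hand side of \eqref{eq:asymp} at $T=T_0$.
Using Proposition~\ref{prop:extrapolate}, compute $W(lT_0)$ to within $E$ for $l=1,\ldots,J$. This gives the values of the polynomial
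$\sum_{j<J}a_jT_0^{-j}z^j$ at the nodes $z=1/l$ to within $2E$. The nodes lie in $(0,1]$ and are at least $J^{-2}$ apart, so
each Lagrange polynomial has coefficients bounded by $(2J^2)^{J-1}$. Interpolation therefore gives $a_L$ with an error of at most
\[
2E\,T_0^L(2J^2)^J\le2M(T_*J^4)^L\Bigl[(2C/J)^J+(2J^2)^Je^{-cJ^4}\Bigr].
\]
This is less than $2^{-d}$ for some $J\le\poly(N+b_N+d)$. Hence we can compute $d$ digits of $\Lambda Z_N(b)$ in polynomial time.

The polynomial $z\mapsto Z_N(z,2z,\ldots,Nz)$ has degree $L$ and leading coefficient $\Delta(1,\ldots,N)$.
Its $L$th difference thus allows us to compute $d$ digits of $\Lambda$ itself. Doing so for every listed probe, we find one with
$|\Lambda|\ge2^{-\poly(N)}$, by Proposition~\ref{prop:probe}. Division then gives $d$ digits of $Z_N(b)$ in polynomial time.

Finally, there is a fixed integer $\nu\ge1$ such that all derivatives of $1/h(\nu u,\nu u')$ at zero are integers.
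Since $h(0,0)=1$, the same is true of $h(\nu u,\nu u')$ and of $\prod_{i<j}h(\nu u_i,\nu u_j)$. The operators $\partial_i^m/m!$ preserve polynomials with integer coefficients.
It follows that $\nu^LZ_N(b)$ is an integer, and we recover it by rounding.
\end{proof}

\section{Perfect matchings}
\label{sec:match}
Dagum and Luby~\cite{dagumluby} proved that counting the perfect matchings of a $3$-regular bipartite graph is \#P-complete.
In view of Corollary~\ref{cor:Z}, the next proposition therefore completes the proof of Theorem~\ref{thm:main}.
The idea is to group the variables of $Z_N$ into widely separated blocks. Two blocks interact only if their {\em indices} interlace, and we
arrange the interlacing to reproduce a given graph.

\begin{proposition}
The number of perfect matchings of a $3$-regular graph with vertex set $V$ can be computed in polynomial time from
values of $Z_N$ at integer points $0\le b_1<\ldots<b_N\le\poly(N)$, where $N=9|V|$.
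\end{proposition}
\begin{proof}
A symmetric power series in the $\partial_i$ with no constant term annihilates $\Delta$, because the result is antisymmetric and has degree less than $L$.
We may therefore drop the symmetric part of $\log h$ from \eqref{eq:Z}. The antisymmetric part can be written as
\[
\tfrac12\log h(u,u')-\tfrac12\log h(u',u)=\alpha(u)-\alpha(u')+\beta(u,u'),
\]
where $\alpha(0)=0$, and $\beta$ is antisymmetric and divisible by $uu'$. Thus $Z_N=e^{\mathcal O}\Delta$, with
\begin{equation}
\label{eq:O}
{\mathcal O}=\sum_{i}(N+1-2i)\,\alpha(\partial_i)+\sum_{i<j}\beta(\partial_i,\partial_j).
\end{equation}
The denominator of $h$ is $F(u,u')=p+\rho e^{-u}+q\rho^2e^{-u-u'}$, and
$\partial_u\partial_{u'}\log F=pq\rho^2e^{-u-u'}/F^2$. Expanding this to first order, we find
\begin{equation}
\label{eq:beta}
\beta(u,u')=\kappa\,uu'(u'-u)+\text{terms of degree}\ge4,\qquad\kappa=\frac{pq\rho^3}{2F(0,0)^3}.
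\end{equation}
Note that $\kappa\ne0$ because particles jump in both directions.

\medskip
{\em The blocks.} Replace each edge of the graph by two opposite arcs. There are $3|V|$ arcs, and six arc ends at each vertex.
Divide $\{1,\ldots,N\}$ into intervals of nine consecutive indices, one interval for each vertex $v$.
Call the first index of this interval $v$, call the last two $v'$ and $v''$, and assign the six in between to the arc ends at $v$.
Each vertex now has a block $\{v,v',v''\}$. Each arc $e$ has a block $\{e^-,e^+\}$, made up of the indices assigned to its tail and its head.

Number the blocks $1,2,\ldots$, and let $\ell_i$ be the number of the block containing $i$.
As a polynomial in $z$, $\Delta(b+z\ell)$ has degree $L-6|V|$. Its leading coefficient is an explicit nonzero integer times
\[
\Delta_*(b)=\prod_{v}\Delta(b_v,b_{v'},b_{v''})\prod_e(b_{e^+}-b_{e^-}).
\]
Since $e^{\mathcal O}$ commutes with translations, the coefficient of $z^{L-6|V|}$ in $Z_N(b+z\ell)$ is the same integer times $e^{\mathcal O}\Delta_*(b)$.

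\medskip
{\em The interaction.} Write $\equiv$ for equality of power series in the $\partial_i$ modulo the ideal of those that annihilate $\Delta_*$.
For each block $B$ we have
\begin{equation}
\label{eq:rel}
\sum_{i\in B}\partial_i^m\equiv0\quad(m\ge1),\qquad\qquad\partial_i^{|B|}\equiv0\quad(i\in B).
\end{equation}
If $i$ and $j$ are both arc ends, then $\beta(\partial_i,\partial_j)\equiv0$ by \eqref{eq:beta} and \eqref{eq:rel}.
If $i$ lies outside the interval of $v$, then $v,v',v''$ are all on the same side of $i$, and the three terms of \eqref{eq:O} joining them to $i$
sum to zero by \eqref{eq:rel}. If $i$ is an arc end at $v$, then these terms are
\[
\beta(\partial_v,\partial_i)+\beta(\partial_i,\partial_{v'})+\beta(\partial_i,\partial_{v''})\equiv-2\beta(\partial_i,\partial_v)\equiv-2\kappa\,\partial_i\partial_v^2.
\]
Put $Y_v=\partial_v^2$, so that $Y_v^2\equiv0$. For an arc $e$ from $v_1$ to $v_2$, put $Y_e=Y_{v_2}-Y_{v_1}$.
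Using $\partial_{e^-}\equiv-\partial_{e^+}$ and $\partial_{e^+}^2\equiv0$, we arrive at
\begin{equation}
\label{eq:factor}
e^{\mathcal O}\equiv\prod_vU_v\prod_e\bigl(1+(\eta_e-2\kappa Y_e)\,\partial_{e^+}\bigr).
\end{equation}
Here the $\eta_e$ are numbers arising from $\alpha$, and
\[
U_v=\exp\bigl(-14\alpha(\partial_{v'})-16\alpha(\partial_{v''})+\beta(\partial_v,\partial_{v'})+\beta(\partial_v,\partial_{v''})+\beta(\partial_{v'},\partial_{v''})\bigr).
\]
We have used \eqref{eq:rel} to remove the dependence of $U_v$ on the location of the interval.

\medskip
{\em The count.} Apply \eqref{eq:factor} to $\Delta_*$, and evaluate at the point $b(y,s)$ defined by
\[
(b_{e^-},b_{e^+})=(0,y)\quad\text{for all }e,\qquad(b_v,b_{v'},b_{v''})=(s,0,m)\quad\text{for all }v.
\]
At this point $U_v\Delta(b_v,b_{v'},b_{v''})$ is a polynomial $\Gamma(s)$ of degree at most two, the same for all $v$.
Inserting a factor $Y_v$ replaces it by the constant $\Gamma''$, which equals $2m$ plus a number independent of $m$.
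We fix $m\in\{1,2\}$ such that $\Gamma''\ne0$. Writing $[Y_S]$ for the coefficient of $\prod_{v\in S}Y_v$, we obtain
\begin{equation}
\label{eq:final}
(e^{\mathcal O}\Delta_*)(b(y,s))=\sum_{S\subset V}(\Gamma'')^{|S|}\,\Gamma(s)^{|V|-|S|}\;[Y_S]\prod_e(y+\eta_e-2\kappa Y_e).
\end{equation}
The remainder of \eqref{eq:final} on division by the quadratic $\Gamma(s)$ is the term $S=V$. The coefficient of $y^{2|V|}$ in this term is
\[
(-2\kappa\Gamma'')^{|V|}\;[Y_V]\prod_e(1+Y_e).
\]
Modulo the squares $Y_v^2$, the two arcs coming from an edge $\{v_1,v_2\}$ contribute
\[
1-(Y_{v_2}-Y_{v_1})^2=1+2Y_{v_1}Y_{v_2}.
\]
Hence $[Y_V]\prod_e(1+Y_e)$ is $2^{|V|/2}$ times the number of perfect matchings.

It only remains to obtain \eqref{eq:final} from increasing arguments. The function
\[
Z_N\bigl(b(y,s)+z\ell+z'(1,2,\ldots,N)\bigr)
\]
is a polynomial of degree at most $L$ in the four variables $y,s,z,z'$. Let $y,s,z$ range over $\{0,\ldots,L\}$, and let $z'$ range over
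the first $L+1$ integers exceeding $L(N+1)$. The arguments of $Z_N$ are then positive, strictly increasing and at most $\poly(N)$.
These $(L+1)^4$ values determine the polynomial by interpolation. We set $z'=0$ and take the coefficient of $z^{L-6|V|}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{abkm}
S.~Aaronson, A.~Bouland, G.~Kuperberg, and S.~Mehraban, \emph{The computational complexity of ball permutations}, arXiv:1610.06646.

\bibitem{ach}
A.~Aggarwal, I.~Corwin, and M.~Hegde, \emph{KPZ fixed point convergence of the ASEP and stochastic six-vertex models}, arXiv:2412.18117.

\bibitem{bcdj}
M.~Bl\"aser, R.~Curticapean, S.~Dutta, and G.~Jindal, \emph{When are monomial symmetric polynomials hard?}, arXiv:2610.25181.

\bibitem{cfs}
J.-Y.~Cai, Z.~Fu, and S.~Shao, \emph{New planar P-time computable six-vertex models and a complete complexity classification}, arXiv:1704.01657.

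\bibitem{cls}
R.~Curticapean, N.~Limaye, and S.~Srinivasan, \emph{On the VNP-hardness of some monomial symmetric polynomials}, Proceedings of FSTTCS, 2022.

\bibitem{dagumluby}
P.~Dagum and M.~Luby, \emph{Approximating the permanent of graphs with large factors}, Theoret. Comput. Sci. \textbf{102} (1992), 283--305.

\bibitem{dw}
A.~B.~Dieker and J.~Warren, \emph{Determinantal transition kernels for some interacting particles on the line}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{44} (2008), 1162--1172.

\bibitem{fischer}
I.~Fischer, \emph{The number of monotone triangles with prescribed bottom row}, Adv. in Appl. Math. \textbf{37} (2006), 249--267.

\bibitem{liumeng}
C.~Liu and B.~Meng, \emph{A complexity dichotomy for counting matrices with prescribed margins}, arXiv:2612.34544.

\bibitem{mqr}
K.~Matetski, J.~Quastel, and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

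\bibitem{schutzdual}
G.~M.~Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Statist. Phys. \textbf{86} (1997), 1265--1287.

\bibitem{schutz}
G.~M.~Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Statist. Phys. \textbf{88} (1997), 427--445.

\bibitem{tw}
C.~A.~Tracy and H.~Widom, \emph{Integral formulas for the asymmetric simple exclusion process}, Comm. Math. Phys. \textbf{279} (2008), 815--844; corrected version, arXiv:0704.2633v3.

\bibitem{twfredholm}
C.~A.~Tracy and H.~Widom, \emph{A Fredholm determinant representation in ASEP}, J. Stat. Phys. \textbf{132} (2008), 291--300.

\bibitem{valiant}
L.~G.~Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}
}

\end{document}
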